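\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Divisible cycles and treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $C$ such that every graph of
treewidth at least $Cq$ contains a cycle of length divisible by $q$. More
generally, a graph of treewidth $k$ with no such cycle has cycles of
$\Omega(k)$ distinct lengths modulo $q$. It follows that every graph of
treewidth $k$ has $\Omega(k)$ distinct cycle lengths, and that every
$\alpha$-expander on $n$ vertices contains a cycle of length divisible by $q$
for all $q\le c\alpha n$. These bounds are tight up to the constants.
\end{abstract}

\section{Introduction}

A number of conditions are known to force a cycle whose length is divisible by
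a given integer $q$. The classical one is large average degree \cite{Bo77}.
Verstra\"ete \cite{Ve00} showed that average degree linear in $q$ is enough,
and sharp results for minimum degree appear in \cite{GHLM}.

Alon and Krivelevich \cite{AK} gave a condition that applies to very sparse
graphs as well: a complete minor of order $O(q\log q)$ suffices. M\'esz\'aros
and Steiner \cite{MS} removed the logarithm, and Das, Dragani\'c and Steiner
\cite{DDS} obtained a linear bound for subdivisions of subcubic graphs. The
underlying zero-sum problem for digraphs is studied further in \cite{CGHS,Si}.

Large average degree and a large complete minor both imply large treewidth,
and Thomassen \cite{Th88} proved that large treewidth alone forces a cycle of
length divisible by $q$. His proof applies a Ramsey-type argument to a grid
minor, and the bound it gives is far from linear. The results on complete
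minors do not close this gap. They say nothing about planar graphs. For
$n$-vertex expanders, which were the motivation in \cite{FK,AK}, they reach only
$q=O(\sqrt n)$, although the treewidth is linear in $n$. Here we show that
linear treewidth is all that is needed.

\begin{thm}\label{th1}
There is an absolute constant $C$ such that for every positive integer $q$,
every graph of treewidth at least $Cq$ contains a cycle of length divisible
by $q$.
\end{thm}

\noindent
{\bf Remark:} The bound is tight up to the value of $C$, as shown by $K_{q-1}$.
No other residue can be forced, since replacing every edge by a path of length
$q$ does not decrease the treewidth.

\medskip
Theorem \ref{th1} is an immediate consequence of the following statement. The
weight of a subgraph is the sum of the weights of its edges.

\begin{thm}\label{th2}
There is an absolute constant $c>0$ with the following property. Let $G$ be a
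graph of treewidth $k\ge2$ whose edges have weights in $Z_q$. Then either $G$
has a cycle of weight $0$, or its cycles have at least $ck$ distinct weights.
\end{thm}

Taking all weights equal to $1$ and $q>|V(G)|$, we get a result with no modulus.

\begin{cor}\label{co3}
Every graph of treewidth $k\ge 2$ has cycles of at least $ck$ distinct lengths.
\end{cor}

See \cite{GGH} for related work on cycles of distinct lengths. For
$0<\alpha\le1$, a graph on $n$ vertices is an $\alpha$-expander if each set $X$
with $|X|\le n/2$ has at least $\alpha|X|$ external neighbors. Its balanced
separators, and hence its treewidth, are then of size $\Omega(\alpha n)$.

\begin{cor}\label{co4}
There is an absolute constant $c>0$ such that every $\alpha$-expander on $n$
vertices contains a cycle of length divisible by $q$ for every $q\le c\alpha n$,
and has at least $\lfloor c\alpha n\rfloor$ distinct cycle lengths.
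\end{cor}

Unbalanced complete bipartite graphs show that both assertions are tight up to
the value of $c$. The second is the linear dependence on $\alpha$ conjectured by
Friedman and Krivelevich \cite{FK}, who proved the bound
$\Omega(\alpha^3n/\log(1/\alpha))$.

As in \cite{AK}, we adjust the weight of a cycle by choosing among alternative
routes. However, a graph of treewidth $k$ may have only $O(k/\log k)$ disjoint
cycles, so we cannot afford a separate detour for each residue. In Section 2 we
split a graph into pieces whose treewidth is comparable with its own. In an
extremal counterexample this produces a set of path weights with small doubling,
and Freiman's theorem converts the weights to integers. Sections 3 and 4 deal
with integer weights, and the proof is completed in Section 5. We end with some
remarks and open problems.

Graphs are finite and simple, except for auxiliary ones, and disjoint means
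vertex disjoint. The letters $c,C$ denote positive absolute constants that may
change from line to line. In the lemmas $k$ is sufficiently large, and we omit
rounding where it is immaterial. We write $mS$ for the $m$-fold sumset of $S$.

\section{Splitting}

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge
between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. Two
sets of size $s$ are \emph{linked} if they are joined by $s$ disjoint paths,
possibly trivial. A set $Z$ is \emph{well-linked} if any two of its subsets of
equal size, disjoint or not, are linked. In that case every $Z'\subseteq Z$ is
well-linked in $G-(Z\setminus Z')$.

A \emph{tangle} of order $k$ declares one side of each separation of order less
than $k$ to be \emph{small}, so that $G$ is not the union of three subgraphs
induced by small sides. The \emph{rank} of a vertex set is the least order of a
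separation whose small side contains it, or $k$ if there is none. Let
$\partial A$ be the set of vertices of $A$ with a neighbor outside $A$. We use
the following standard facts, see \cite{RS,Gr}.

\begin{itemize}
\item[(T1)] Rank is the rank function of a matroid. Independent sets of equal
size are linked, so independent sets are well-linked. A closed set $A$ of rank
less than $k$ is a small side, and $\partial A$ is a basis of it. All closed
sets below are of this kind.
\item[(T2)] The maximum order of a tangle, if at least $3$, equals the
branchwidth and is within a constant factor of the treewidth. A well-linked set
$Z$ defines a tangle of order $|Z|/3$, in which a small side $A$ contains at
most $|A\cap B|$ vertices of $Z$. Every subset of $Z$ of size at most $|Z|/3$ is
independent in it.
\item[(T3)] A tangle of a subgraph induces a tangle of the same order in $G$. A
tangle of $G$ induces a tangle in $G-X$, with the order and all ranks reduced by
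at most $|X|$.
\item[(T4)] Given a tangle of order $k\ge4$, the graph contains a subdivision of
a $3$-connected graph $G^*$ with a tangle of order $k$, such that subsets of
$V(G^*)$ have the same rank in both tangles, and each subdivided edge is spanned
by its two ends. We call $G^*$ the \emph{core}. (It is the torso of the Tutte
decomposition to which the tangle points.)
\end{itemize}

We record two consequences.

\begin{itemize}
\item[(T5)] If $A$ is closed and $I\supseteq\partial A$ is independent with
$|I|<k$, then $I$ is well-linked in $G-(A\setminus\partial A)$.
\end{itemize}
Otherwise, by Menger's theorem, this graph has a separation $(U,U')$ of order
less than both $|U\cap I|$ and $|U'\cap I|$. Then $(A\cup I\cup U,U')$ is a
separation of $G$ of order less than $|I|$, so $U'$ is small. By symmetry $U$ is
small. But $A,U,U'$ cover $G$.

The second consequence is an operation that we call \emph{branching at $x$}. It
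is familiar from the construction of tree minors, see \cite{LS}. Let $A$ be
closed of rank at most $k-2$, let $x\in\partial A$, let $y\notin A$ be a
neighbor of $x$, and let $A'$ be the closure of $A\cup\{y\}$. The sets
$\partial A\cup\{y\}$ and $\partial A'$ are bases of $A'$, and so they are
linked. The linking paths lie in $A'$ and meet $A\cup\{y\}$ only in their first
vertices. Using them and the edge $xy$, any disjoint connected subgraphs of
$G[A]$ extend to disjoint connected subgraphs of $G[A']$. Each keeps its number
of boundary vertices, except that the one containing $x$ gains one.

Splitting with a polylogarithmic loss is due to Chekuri and Chuzhoy \cite{CC},
and with a constant loss in graphs of bounded degree to Chuzhoy \cite{Ch}. We
need a constant loss in all graphs. As in those papers, we pass to a minimal
graph and optimize a partition.

\begin{lemma}\label{side}
Let $Z$ be a well-linked set of size $k$ in $G$. Then $Z$ is well-linked in a
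subgraph $G'$ with the following property. There is a set $A$, closed in the
tangle of $Z$ in $G'$, such that $|\partial A|\le k/50$ and some
$Y\subseteq\partial A$ of size $ck$ is well-linked in $G'[A]$.
\end{lemma}

\begin{proof}
We may assume that no vertex can be deleted from $G$ keeping $Z$ well-linked.
We first show that
\begin{equation}\label{rank}
\text{in every tangle of $G$ of order $\theta$, the rank of $Z$ is at least
$\theta-1$.}
\end{equation}
If not, let $A$ be the closure of $Z$ and let $v\notin A$. By (T5) applied to
$\partial A\cup\{v\}$, the set $\partial A$ is well-linked in
$G-(A\setminus\partial A)-v$. Take any linkage between subsets of $Z$, direct its
paths, and delete its vertices outside $A$. In the last graph, link the vertices
that lost their outgoing edge to those that lost their incoming edge, avoiding
the rest of $\partial A$. The union contains a linkage between the same two sets
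that avoids $v$, a contradiction. This proves (\ref{rank}). In particular $G$
has branchwidth at most $k+1$.

For an edge set $F$, let $b(F)$ be the number of vertices incident with $F$ that
lie in $Z$ or are incident with an edge outside $F$. Put $\tau=10^{-10}k$. We
claim that some $F$ with $b(F)\le k/50$ forms a graph of treewidth at least
$\tau$.

Suppose not, and call $F$ a \emph{cell} if $b(F)\le k/100$. Using a balanced
separator, any $F$ with $b(F)\le k/50$ splits into two sets that share at most
$\tau$ vertices and have $b\le\frac23b(F)+\tau$. Splitting both again, we
partition $F$ into at most four cells with $\sum b\le b(F)+6\tau$.

For an edge set $E$, let $\Phi(E)$ be the minimum of $\sum b$ over all partitions
of $E$ into cells. Take an optimal partition with the least number $j$ of cells.
Any two of its cells share at most $6\tau$ vertices, since otherwise we could
unite them and split the union as above. At most one cell has $b\le k/200$.
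Therefore
$$
j\le 200\,\Phi(E)/k+1\qquad\text{and}\qquad \Phi(E)\le b(E)+6\tau j^2 .
$$
So if $b(E)\le2k+1$ and $\Phi(E)\le6k$, then $6\tau j^2\le k/1000$ and
$\Phi(E)\le3k$. Since $\Phi$ is subadditive, induction along a branch
decomposition gives $\Phi(E(G))\le3k$. In the corresponding partition at most
$k/1000$ vertices are shared by cells. After deleting them, each component
contains at most $k/100$ vertices of $Z$. This is impossible as $Z$ is
well-linked, and the claim follows.

Take $F$ as in the claim. Then $V(F)$ is a small side in the tangle of $Z$, and
its closure $A$ has $|\partial A|\le k/50$. The graph $G[A]$ has a tangle of
order $\theta\ge ck$. Let $s$ be the rank of $\partial A$ in it. If $2s<\theta$,
take a separation $(U,U')$ of $G[A]$ of order $s$ with small side
$U\supseteq\partial A$. It extends to a separation of $G$ of order $s$ with one
side $U'$, and so $|U'\cap Z|\le s$. Thus $Z$ has rank at most $2s$ in the
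induced tangle of $G$. By (\ref{rank}), in all cases $s\ge(\theta-1)/2$. Let $Y$
be an independent subset of $\partial A$ of size $s$.
\end{proof}

\begin{lemma}\label{split}
There is an integer $\gamma$ such that the following holds for every $M\ge2$ and
every $k$ large in terms of $M$. If $Z$ is a well-linked set of size $k$ in $G$,
then $G$ contains disjoint subgraphs $P_1,\ldots,P_M$, a subgraph $R$, and
disjoint sets $Y_0,\ldots,Y_M$ of size $k/M^\gamma$ such that:
\begin{itemize}
\item for $i\ge1$, $V(P_i)\cap V(R)=Y_i$, and $Y_i$ is well-linked in $P_i$;
\item $Y_0\cup\cdots\cup Y_M$ is well-linked in $R$, and each pair of its
vertices is linked in $G$ to each pair of vertices of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
We first find two disjoint subgraphs, each having a well-linked subset of $Z$ of
size $ck$. Take $G',A,Y$ from Lemma \ref{side}, and extend $\partial A$ to an
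independent set by a set $Z_1\subseteq Z$ of size $|Y|$. By (T5), $Y\cup Z_1$ is
well-linked in $G'-(A\setminus Y)$. Apply Lemma \ref{side} to this set and this
graph, obtaining $G'',A',Y'$ with $|\partial A'|\le|Y|/25$. Extend $\partial A'$
to an independent set by sets $Y''\subseteq Y$ and $Z'\subseteq Z_1$ of sizes
$|Y'|$ and $2|Y'|$. By (T5), $Y'\cup Y''$ is linked to $Z'$ in
$G''-(A'\setminus Y')$. The graphs $G''[A']$ and $G'[A]-(Y\setminus Y'')$ are
disjoint, and $Y'$ and $Y''$ are well-linked in them. Attaching the linking paths
gives the two required subgraphs.

Now iterate this statement $\lceil\log_2(M+1)\rceil$ times, starting from the set
$Y$ in $G'[A]$. We get disjoint subgraphs $P_0,\ldots,P_M$ of $G'[A]$ with
well-linked sets $Y_i\subseteq Y$ of size $k/M^\gamma$. Put
$R=G'-(A\setminus\bigcup Y_i)$. The second property follows from (T5) and (T1).
\end{proof}

The next lemma shows that $R$ can join a bounded number of paths into one cycle,
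with a predictable weight. The use of Ramsey's theorem in a grid follows
\cite{Th88}.

\begin{lemma}\label{hub}
In the setting of Lemma \ref{split}, suppose that the edges have integer weights
and that $|Y_0|$ is large in terms of $r$ and $d$. Let
$T\subseteq Y_1\cup\cdots\cup Y_M$ have size $r$. Then there are integers $b$ and
$\ell(t)$, $t\in T$, with the following property. For every nonempty matching $N$
of new edges on $T$, there is a cycle in $R+N$ that contains $N$, meets the
graphs $P_i$ only in $V(N)$, and whose edges in $R$ have total weight
$$
\sum_{tt'\in N}\bigl(\ell(t)+\ell(t')+b\bigr)\pmod d .
$$
\end{lemma}

\begin{proof}
Delete $(Y_1\cup\cdots\cup Y_M)\setminus T$ from $R$. Then $T$ is independent in
the tangle of $T\cup Y_0$. Marx, Seymour and Wollan \cite{MSW} proved that for
all $g\ge r$, given $r$ independent vertices in a tangle of sufficiently large
order, there is a $g\times g$ grid minor in which they lie in the first $r$
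branch sets of the top row, one in each. Take such a minor with $g$ large.

Let $t_j$ be the vertex at which column $j$ enters row $r+2$. For $i\ge r+2$ and
$j<j'$, fix a path $U(i,j,j')$ from $t_j$ to $t_{j'}$ that goes down column $j$,
along row $i$ and up column $j'$. By the product Ramsey theorem there are $r$
rows and $r$ columns for which all these paths have the same weight $b$ modulo
$d$. Join $T$ to the vertices $t_j$ of these columns by disjoint paths through
the first $r+1$ rows, and let $\ell(t)$ be the weight of the path starting
at $t$.

Given $N$, extend each of its edges by two of these paths. As long as more than
one path remains, two free ends that are consecutive from left to right belong to
different paths. Join them by a path $U(i,j,j')$, using the chosen rows from top
to bottom. Finally close the last path in the same way. The $|N|$ joining paths
are disjoint, and each has weight $b$ modulo $d$.
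\end{proof}

From now on edges have weights $w$ in an abelian group. An edge of a topological
minor has the weight of the corresponding path. Let $S_G(u,v)$ be the set of
weights of the $u$--$v$ paths in $G$. We use three simple identities.

\begin{itemize}
\item[(I1)] A \emph{theta} consists of three internally disjoint paths with the
same ends, called its \emph{branches}. If $P$ is a branch, then
$2w(P)=w(C_1)+w(C_2)-w(C_3)$, where $C_1,C_2,C_3$ are the cycles of the theta and
$C_3$ does not contain $P$.
\item[(I2)] Suppose that three vertices are joined to a cycle by disjoint paths.
Each pair of them is then joined by two paths, one for each way around the cycle.
The weight of the cycle is the sum of the three differences between these paths,
suitably signed.
\item[(I3)] Consider a tree with leaves $1,2,3,4$ and two vertices of degree
three, whose middle path $P$ separates $1,2$ from $3,4$. Then
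$2w(P)=w_{13}+w_{24}-w_{12}-w_{34}$, where $w_{ij}$ is the weight of the path
from $i$ to $j$.
\end{itemize}

\begin{lemma}\label{ring}
Let $u,v$ be distinct vertices of a well-linked set of size $k$ in $G$, and let
$S=S_G(u,v)$.
\begin{itemize}
\item[(a)] $S$ contains a translate of $S_P(y,y')+S_{P'}(z,z')$, where $P,P'$ are
subgraphs of $G$, and each of the two pairs consists of distinct vertices of a
well-linked set of size $ck$ in its subgraph.
\item[(b)] $G$ has a $3$-connected topological minor of treewidth at least $ck$
in which every cycle has weight in $3(S-S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{split} with $M=5$, and choose any distinct $y_i,y_i'\in Y_i$.
Lemma \ref{hub} with $d=1$ gives a cycle through five new edges $y_iy_i'$.
Replace each by the union $B_i$ of all $y_i$--$y_i'$ paths in $P_i$. The
resulting graph is $2$-connected. There are disjoint paths from $u$ and $v$ to
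it, meeting it only in their ends $x$ and $x'$. Three of the $B_i$ avoid $x$ and
$x'$, and they divide the rest of the graph into three arcs.

If $x$ and $x'$ lie in different arcs, one way around from $x$ to $x'$ passes
through two of these three $B_i$. If they lie in the same arc, then by
$2$-connectivity there are disjoint paths from them to its two ends, and we can
pass through all three. Inside each of these $B_i$ we may use any $y_i$--$y_i'$
path. This proves (a).

In particular, for every choice of pairs some $S_i=S_{P_i}(y_i,y_i')$ satisfies
$S_i-S_i\subseteq S-S$. Hence there is an $i$ for which this holds for all pairs
in $Y_i$. Consider the core of the tangle of $Y_i$ in $P_i$. Any three of its
vertices are independent, so each of its cycles is joined by disjoint paths to
three vertices of $Y_i$. Now (b) follows from (I2).
\end{proof}

\section{Merging cycles}

In this section we find a cycle through a constant fraction of a prescribed
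matching, whose edges may have very different values. We merge disjoint cycles in
rounds. Merging arguments of this kind are used by Segal and Verstra\"ete
\cite{SV} and by Ma and Zhao \cite{MZ} to find long cycles in tough graphs and in
vertex-transitive graphs.

\begin{lemma}\label{merge}
Let $Y$ be well-linked in a graph $R$, and let $N$ be a nonempty matching of new
edges on $Y$. Suppose that its edges have positive integer values $g(e)$ of total
$g(N)\le c|Y|$, where $c$ is sufficiently small. Then $R+N$ has a cycle containing
edges of $N$ of total value at least $g(N)/100$.
\end{lemma}

\begin{proof}
Multiply all values by a large constant $W_0$, and let $n$ be the new total. In
the tangle of $Y$, link $V(N)$ to the boundary of its closure. This extends every
$e\in N$ to a path. Branch $g(e)$ times at one end of this path, each time
\emph{marking} the current end $x$ and continuing the path through the new edge
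$xy$. We obtain disjoint paths $H_e\ni e$, where $H_e$ has $g(e)$ marks on one
side of $e$. By (T5),
\begin{itemize}
\item[$(*)$] any two disjoint sets of equal size, consisting of marks and ends of
the paths $H_e$, are linked by paths whose interiors avoid all the $H_e$.
\end{itemize}
Divide the marks of $e$ into $\lceil2\ln g(e)\rceil$ consecutive groups of nearly
equal size. Groups will be \emph{spent} one at a time, starting with the one
farthest from $e$. The \emph{tail} of $e$ is the shortest subpath of $H_e$
containing $e$ and its unspent marks.

There is one round for each $W=W_0(3/2)^i\le n/100$. At the start of round $W$ we
have a family of disjoint cycles and a set of \emph{live} edges of $N$. The tail
of each live edge lies on one of the cycles, and each cycle has value at least
$W$, where only live edges are counted. Initially all edges are live, and the
cycles are obtained by linking the first ends of the paths $H_e$ to their second
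ends.

Consider round $W$ and put $\ell=W^{3/4}$. Call a cycle \emph{short} if its value
is less than $3W/2$. Call a live edge \emph{heavy} if its value exceeds $\ell$,
and \emph{light} otherwise. At the start of the round every heavy edge on a short
cycle spends a group, whose marks are \emph{active} during this round. For a given
edge this can happen only when $\frac23g(e)<W<g(e)^{4/3}$, so its last group is
never spent. For a light edge on a short cycle, the marks of the last group are
active. Thus each short cycle contains at least $W/(4\ln W)$ active marks, and no
active mark lies on the tail of a heavy edge.

Suppose that there are $s\ge nW^{-5/4}+2$ short cycles. Split them into two nearly
equal families and apply $(*)$ to their active marks. We get at least
$sW/(12\ln W)$ disjoint paths. Each contains a \emph{connection}, that is, a path
from a short cycle to a different cycle whose interior avoids all the cycles. No
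connection ends on the tail of a heavy edge.

Next we cut each cycle into \emph{arcs} by removing some live edges, called
\emph{posts}. Take any live edge as the first post and go around the cycle. A live
edge becomes a post if with it the value accumulated since the previous post
exceeds $\ell$. Then all heavy edges are posts and each arc has value at most
$\ell$. With one exception per cycle, each arc together with the next post has
value more than $\ell$. We can therefore color the arcs of each cycle with
$3W^{1/4}$ colors so that between any two arcs of the same color, in either
direction, there is value at least $W$.

Select a random color class in each cycle, independently. At most $n/W$ arcs are
selected, and at most one on each short cycle. The expected number of connections
with both ends in selected arcs is at least
$$
\frac{sW}{12\ln W}\cdot\frac1{9\sqrt W}>\frac nW .
$$
So for some selection, the multigraph formed by the selected arcs and these
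connections has a cycle. Add the connections of this cycle to our family. In each
of its arcs delete the subpath between the two connection ends, and declare dead
the edges of $N$ in the arc and the light posts next to it. This loses value at
most $3\ell$ per arc. The result is again a family of disjoint cycles. The tails
of all live edges are intact, since the tail of a heavy post meets an arc only at
its ends and contains no end of a connection.

Every remaining segment of an old cycle that was cut has value at least $W-3\ell$.
Every new cycle contains at least two such segments, because a connection joins
different old cycles. Hence no new cycle is short. At least half of the arcs used
belong to distinct short cycles, so we lose at most $6\ell$ for each short cycle
eliminated. The other short cycles are unchanged.

Repeat this step until fewer than $nW^{-5/4}+2$ short cycles remain, and discard
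those. Now every cycle has value at least $3W/2$. The value lost in the round is at
most $8nW^{-1/4}+3W$. For large $W_0$ the sum of these losses over all rounds is
less than $n/2$. Thus the final family is nonempty, and each of its cycles has
value at least $n/100$.
\end{proof}

\section{Integer weights}

In this section the weights are integers. A \emph{null graph} in $G$ is a
$3$-connected topological minor all of whose edges have weight $0$. We show that a
graph of treewidth $k$ has a null graph of treewidth $\Omega(k)$ or a cycle whose
weight is $\Omega(k)$ in absolute value. We start with two lemmas.

\begin{lemma}\label{paths}
Let $Z$ be a well-linked set of size $k$ in $G$. Then $G$ has a null graph of
treewidth at least $ck$, or $k/1000$ disjoint paths of nonzero weight with both
ends in $Z$.
\end{lemma}

\begin{proof}
Assume that there is no such null graph. A \emph{gadget} is a subgraph with at
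most four special vertices, called \emph{ports}, such that for every assignment
$\pi$ of integers to the ports, it contains a path $P$ between distinct ports
$x,y$ with $\pi(x)+w(P)+\pi(y)\ne0$.

We work in the tangle of $Z$. For each $j\le k/1000$ we construct a closed set $A$
with $|\partial A|\le56j$, and in $G[A]$ we construct $j$ disjoint gadgets and
disjoint \emph{legs}, one for each port. A leg is a connected subgraph that
contains its port, no other vertex of a gadget, and at least $11$ vertices of
$\partial A$. This suffices: at the end we link $\partial A$ to a subset of
$Z\setminus A$. The ports are then joined to $Z$ by disjoint paths, and taking
their weights as $\pi$ gives a nonzero path for each gadget.

Start with the closure of the empty set. Given $A$, put $X=\partial A$, and let
$G^*$ be the core of the tangle of $G-X$. Its subdivision lies in $G-A$, and its
treewidth is at least $ck$. So it has an edge $ab$ of nonzero weight. Let $N_a,N_b$
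be the sets of neighbors of $a,b$ in $G^*-a-b$. By $3$-connectivity each has rank
at least $2$ in the tangle of that graph. We find a gadget $\Gamma$ as follows.

If $N_a\cup N_b$ has rank at least $4$, then by Rado's theorem there are two
vertices of $N_a$ and two of $N_b$ that together form an independent set of size
four. Take them as ports, and let $\Gamma$ consist of $ab$ and the four edges to
the ports. This is a gadget by (I3).

Otherwise $G^*$ has a separation of order $3$ whose small side $U$ contains $a$ and
$b$, with neither of them in the separator. Let $\Gamma=G^*[U]$, with the separator
as its ports. Suppose that $\pi$ shows that $\Gamma$ is not a gadget. Add a vertex
$z$ joined to the ports by edges with weights $\pi$. All cycles through $z$ have
weight $0$. Every cycle of $\Gamma$ is joined to the ports by three disjoint paths,
so it has weight $0$ by (I2). In $G^*$ the edge $ab$ is a branch of a theta. At
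most one branch leaves $U$, and it can be rerouted through $z$. Now (I1) gives
$w(ab)=0$, a contradiction.

In both cases regard $\Gamma$ as a subgraph of $G-A$. Its closure $B$ in the tangle
of $G-X$ has at most $6$ boundary vertices in $G-X$. Let $A'$ be the closure of
$A\cup B$ in $G$, so that $|\partial A'|\le|X|+6$. Call a subset of
$A\cup V(\Gamma)$ \emph{free} if it can be joined to $\partial A'$ by disjoint paths
that meet $A\cup V(\Gamma)$ only in their first vertices. The free sets form a
matroid, namely a gammoid.

The set of ports is free. Indeed, $G^*$ has six independent vertices outside $A'$,
and by (T1) and (T3) the ports are linked to some of them, in $G^*-a-b$ in the first
case and in $G^*$ in the second. Also, $X$ is linked to a subset of $\partial A'$, and
at most six of these paths meet $B$. So $X$ is free after removing six vertices. By
matroid augmentation, some free set contains all the ports and all but ten vertices
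of $X$.

Use the corresponding paths to extend the old legs and to create the new ones. Every
leg now has a vertex in $\partial A'$. After at most $50$ branchings every leg again
has $11$ boundary vertices, which completes the step.
\end{proof}

\begin{lemma}\label{blocks}
For every fixed $D$, a graph of treewidth $k$ contains two disjoint subgraphs
$G_1,G_2$ and $\Omega_D(k)$ disjoint paths, called \emph{blocks}, with the following
properties. Each block meets $G_1$ in exactly $D$ vertices, called its \emph{teeth},
and meets $G_2$ exactly in its two ends. The set of all teeth is well-linked in
$G_1$, and the set of all ends is well-linked in $G_2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{split} with $M=2$, and put $m=|Y_1|=|Y_2|$. Temporarily attach to
$R$ a red leaf at each vertex of $Y_1$ and a blue leaf at each vertex of $Y_2$. Link
the red leaves to the blue ones by paths $L_1,\ldots,L_m$.

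We construct a subcubic tree that contains $m/2$ of these paths and whose leaves are
their ends. Suppose that we have such a tree for $j<m/2$ paths, disjoint from the
other $L_i$. It has $2j$ leaves and $2j-2$ vertices of degree three. Link its leaves
to $2j$ other leaves. One of the linking paths avoids the vertices of degree three. A
subpath of it joins the tree to a new $L_i$, and we add both to the tree.

Put $\lambda=2^{D+10}$. By deleting edges, partition the tree into subtrees each
containing between $\lambda$ and $3\lambda$ of its leaves. A deleted edge lies on at
most one $L_i$. Hence at least half of the subtrees contain at least $\lambda/4$ entire
paths $L_i$. In each of these take the minimal subtree containing those paths.

The red leaves of this subtree span a subcubic tree, which has a path through $D+4$
vertices of degree three. Each of these vertices has its own side path to a red leaf.
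Let the middle $D$ of them be the teeth. Beyond the edge preceding the first tooth
there are at least two red leaves, and at most one $L_i$ uses this edge. So there is
also a blue leaf beyond it. The same holds at the other end. The path between these two
blue leaves is our block.

Remove the temporary leaves, and delete from $P_1$ and $P_2$ the vertices of $Y_1$ and
$Y_2$ whose leaves were not used. Let $G_1$ be what remains of $P_1$ together with the
side paths of the teeth, and let $G_2$ be what remains of $P_2$.
\end{proof}

We can now prove the main result of this section.

\begin{lemma}\label{drift}
A graph of treewidth $k$ with integer weights has a null graph of treewidth at least
$ck$, or a cycle whose weight is at least $ck$ in absolute value.
\end{lemma}

\begin{proof}
Assume that there is no such null graph. Put $\Delta=4000$ and apply Lemma
\ref{blocks} with $D=4\Delta+2$. Keep $s\ge ck$ of the blocks, few enough that Lemma
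\ref{merge} applies in $G_2$ to any matching of total value at most $s$.

For a tooth $z$, let $h(z)$ be the weight of its block up to $z$. The \emph{range} of a
block is the largest difference between values of $h$ on its teeth, ignoring the first
and the last tooth. Choose $\tau$ such that $s/2$ blocks, called \emph{high}, have range
at least $\tau$, and the others have range at most $\tau$. Take $s/8$ of the others and
call them \emph{low}. In each low block choose $\Delta$ teeth on which $h$ varies by at
most $\tau/4$. Let $Z$ be the set of these $500s$ teeth, and put $t=\max(1,\tau/2)$.

We claim that there are $s/2$ disjoint paths with ends in $Z$, each with $|w|\ge t$,
whose interiors avoid the low blocks and $G_2$. If $\tau=0$, delete the teeth outside $Z$
from $G_1$ and apply Lemma \ref{paths}. Each path obtained has a nonzero subpath that
meets $Z$ exactly in its ends. If $\tau>0$, take in each high block the first tooth, the
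last tooth, and two teeth realizing the range. Link these $2s$ teeth to a subset of $Z$ in
$G_1$, avoiding all other teeth. Each high block then gives a tree as in (I3), with leaves
in $Z$, whose middle path has $|w|\ge\tau$. So one of its leaf-to-leaf paths has
$|w|\ge t$. This proves the claim.

Changing all signs if necessary, $s/4$ of these paths have weight at least $t$. Regard them
as the edges of a multigraph on the $s/8$ low blocks. Its maximum degree is at most
$\Delta$. Take a maximal family of disjoint cycles in it, allowing loops and cycles of
length two. The uncovered vertices induce a forest, so the total length of the family is at
least $s/(8\Delta)$.

Consider a cycle of length $g$ in the family, and pick one of its blocks $B$. Its $g$ paths,
joined along its other $g-1$ blocks, form a detour between two teeth of $B$. A subpath of a
low block between vertices of $Z$ has $|w|\le t/2$. So taking the detour increases the weight
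of $B$ by at least $gt-gt/2\ge g/2$. Represent $B$ by a new edge of value $g$ between its
ends.

By Lemma \ref{merge}, $G_2$ together with these edges has a cycle containing new edges of
total value at least $s/(800\Delta)$. Replace them by their blocks, once with all the detours
and once with none. We get two cycles whose weights differ by at least $s/(1600\Delta)$.
\end{proof}

\section{Cycles modulo $q$}

Let $D$ be a subset of an abelian group. A map $\varphi$ from $D$ to the integers is
\emph{additive} if $\varphi(x+y)=\varphi(x)+\varphi(y)$ whenever $x,y,x+y\in D$. The next
lemma uses such a map to define integer weights. The induction on bridges is modeled on that
of Tutte \cite{Tu}.

\begin{lemma}\label{lift}
Let $G$ be $3$-connected. Suppose that $2w(P)\in D$ whenever $P$ is a cycle or a branch of a
theta, and let $\varphi$ be additive on $D$. Give each edge $e$ the integer weight
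$f(e)=\varphi(2w(e))$. Then $f(C)=\varphi(2w(C))$ for every cycle $C$.
\end{lemma}

\begin{proof}
Every edge is a branch of a theta, so $f$ is defined. Call a cycle or a branch $P$
\emph{good} if $f(P)=\varphi(2w(P))$. By additivity, a cycle or a branch that is a
concatenation of two good branches is good.

A \emph{bridge} of a cycle $C$ is a chord, or a component of $G-V(C)$ together with its edges
to $C$. Its vertices on $C$ are its \emph{attachments}. An arc of $C$ between two attachments
of a bridge $B$ is a branch of a theta. We show that all such arcs are good, by downward
induction on the number of edges of $B$. This proves the lemma, since every cycle is a
concatenation of two such arcs.

It is enough to consider an arc $P$ between consecutive attachments $b,b'$, and we may assume
that it is not a single edge. Since $G$ is simple and $3$-connected, $C$ has a vertex outside
$P$, and there is a path $Q$ from an interior vertex $x$ of $P$ to a vertex $y$ of $C$ outside
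$P$ that meets $C$ only in its ends. As $x$ is not an attachment, $Q$ lies in a bridge other
than $B$. Consider the cycle formed by $Q$ and the $x$--$y$ arc of $C$ through $b$. It has a
bridge containing both $B$ and the other $x$--$y$ arc, and $b,x$ are attachments of this bridge.
By induction the part of $P$ from $b$ to $x$ is good. By symmetry so is the part from $x$ to
$b'$, and hence so is $P$.
\end{proof}

\begin{lemma}\label{subgroup}
Let $G$ have weights in a finite cyclic group, let $u,v$ be distinct vertices of a well-linked
set of size $k$, and let $S=S_G(u,v)$. Suppose that $\varphi$ is additive on $9(S-S)$, that
$|\varphi|<ck$ for a sufficiently small $c$, and that all zeros of $\varphi$ lie in a subgroup
$K$. Then $G$ has a topological minor with a well-linked set of size $ck$, all of whose weights
lie in a subgroup of order at most $4|K|$.
\end{lemma}

\begin{proof}
Take the topological minor given by Lemma \ref{ring}(b). By (I1), Lemma \ref{lift} applies to it
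with $D=9(S-S)$. All its cycles then have $|f|<ck$, so by Lemma \ref{drift} it contains a null
graph for $f$ of treewidth $\Omega(k)$. Every cycle of the null graph has $2w\in K$. By (I1)
every edge of it has $4w\in K$. In a cyclic group, $\{x:4x\in K\}$ has order at most $4|K|$.
\end{proof}

We use three further known results.

\begin{itemize}
\item \emph{The Pl\"unnecke--Ruzsa inequality} (see \cite{TVb}). If $|S+S'|\le\kappa|S'|$, then
$|mS-mS|\le\kappa^{2m}|S'|$.
\item \emph{Freiman's theorem in abelian groups}, due to Green and Ruzsa \cite{GR}, with the
progression made $2$-proper as in Tao and Vu \cite{TV}. If $0\in D$ and $|D+D|\le\kappa|D|$, then
$$
D\subseteq K+\{x_1a_1+\cdots+x_ra_r:|x_i|\le L_i\},
$$
where $K$ is a subgroup, the sums $\sum x_ia_i$ with integers $|x_i|\le2L_i$ are distinct modulo
$K$, and $|K|\prod(2L_i+1)=O_\kappa(|D|)$.
\item \emph{Wollan's theorem} \cite{Wo}. Let the edges of a graph have weights in an abelian group,
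and let $T$ be a vertex set. Consider the paths of nonzero weight that meet $T$ exactly in their two
ends. Either there are $m$ disjoint such paths, or at most $50m^4$ vertices meet all of them.
\end{itemize}

\begin{lemma}\label{main}
There is an absolute constant $\rho_0$ with the following property. Suppose that $G$ has weights in
$Z_q$ and no cycle of weight $0$. Then $|S_G(u,v)|\ge|Z|/\rho_0$ for every well-linked set $Z$ and
all distinct $u,v\in Z$.
\end{lemma}

\begin{proof}
Let $\rho$ be the maximum of $|Z|/|S_{G'}(u,v)|$ over all topological minors $G'$ of $G$, all
well-linked sets $Z$ in $G'$ and all distinct $u,v\in Z$. Fix a large absolute constant $M$, and
suppose for a contradiction that $\rho$ is sufficiently large in terms of $M$.

\medskip\noindent
{\bf Passing to a small group.}
Take a choice attaining $\rho$, and put $k=|Z|\ge\rho$. Lemma \ref{ring}(a) gives sets
$S=S_P(y,y')$ and $S'=S_{P'}(z,z')$ with $|S+S'|\le k/\rho$. By the maximality of $\rho$, both have
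size at least $ck/\rho$. By the Pl\"unnecke--Ruzsa inequality, $D=9(S-S)$ satisfies
$|D+D|\le Ck/\rho$, and so it has bounded doubling. Apply Freiman's theorem, and define on $D$
$$
\varphi=\sum_i x_i\prod_{j<i}(2L_j+1).
$$
This map is additive and vanishes only on $K$. Both $|\varphi|$ and $|K|$ are at most $Ck/\rho$.
Apply Lemma \ref{subgroup} to $P$. We obtain a topological minor with a well-linked set of size $ck$,
whose weights lie in a cyclic group of order $n\le Ck/\rho$.

From now on we work in this graph. Its weights lie in $Z_n$, and we fix integer representatives for
them. It has a well-linked set of size at least $c\rho n$.

\medskip\noindent
{\bf The pieces.}
Put
$$
\delta=M^{-\gamma-1},\qquad \lambda=\lceil\log_2(4/\delta)\rceil,\qquad
\eta=\frac1{100\lambda},\qquad d=(\delta^{-2\lambda})!\,.
$$
Lemma \ref{split} gives pieces $P_1,\ldots,P_M$ with $|Y_i|\ge10\delta\rho n$. Choose
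$T_i\subseteq Y_i$ of size $50d^8+2$, and apply Lemma \ref{hub} to $T=\bigcup T_i$. A \emph{handle} is
a path $Q$ in some $P_i$ between distinct vertices $t,t'\in T_i$. Its \emph{value} is
$w(Q)+\ell(t)+\ell(t')+b$ modulo $d$. A value is \emph{popular} in $P_i$ if $d$ disjoint handles in
$P_i$ have it. Let $K_i$ be the subgroup of $Z_d$ generated by the values popular in $P_i$.

There are fewer than $d^2$ disjoint handles in $P_i$ with values outside $K_i$. Attach a pendant edge
of weight $\ell(t)+b/2$ at each $t\in T_i$, and apply Wollan's theorem to the new leaves, in the group
$(\frac12\mathbb Z/d\mathbb Z)/K_i$. We get a set $X_i$ of at most $50d^8$ vertices such that every
handle in $P_i-X_i$ has its value in $K_i$.

By (T3), two vertices $u_i,v_i\in T_i$ are independent in the tangle of $P_i-X_i$. They lie in an
independent, and hence well-linked, set of size $\delta\rho n$. By the maximality of $\rho$, the set
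$S_i=S_{P_i-X_i}(u_i,v_i)$ satisfies $|S_i|\ge\delta n$.

\medskip\noindent
{\bf Covering a coset.}
We choose $4\lambda^2$ disjoint sets of indices $I_j$, and write $A_j=\sum_{i\in I_j}S_i$. Start with
singletons. As long as some unused index $i$ and some $j$ satisfy $|A_j+S_i|\ge(1+\eta)|A_j|$, add $i$
to $I_j$. Each $I_j$ grows to size $O(\lambda^2)$, and $\lambda=O(\log M)$. Thus some index $i$ remains
unused. Put $S=S_i$. Then
\begin{equation}\label{period}
|(A_j+x)\,\triangle\,A_j|\le2\eta|A_j|\qquad\text{for all $j$ and all $x\in S-S$.}
\end{equation}

Regard the characters of $Z_n$ as homomorphisms $\theta$ to $\mathbb R/\mathbb Z$. Let
$\widehat A(\theta)$ be the average of $\exp(2\pi\mathrm{i}\,\theta(a))$ over $a\in A$. Call $\theta$
\emph{small} if $\theta(x)$ is within $\eta$ of $0$ for every $x\in S-S$. By (\ref{period}),
$|1-\exp(2\pi\mathrm{i}\,\theta(x))|\cdot|\widehat{A_j}(\theta)|\le2\eta$ for these $x$. Therefore
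\begin{equation}\label{decay}
|\widehat{A_j}(\theta)|\le1/2\quad\text{for all $j$, unless $\theta$ is small.}
\end{equation}

We claim that the small characters generate a group $\Theta$ of order $m\le\delta^{-2\lambda}$. First
let $\theta$ be small, of order $p$. For $x\in9(S-S)$, let $\varphi(x)$ be $p$ times the representative
of $\theta(x)$ in $[-9\eta,9\eta]$. This map is integer valued and additive, and
$|\varphi|\le n<c\delta\rho n$. Apply Lemma \ref{subgroup} to $P_i-X_i$ with $K=\ker\theta$. We get a
topological minor with a well-linked set of size $c\delta\rho n$, in which paths have at most $4n/p$
distinct weights. The maximality of $\rho$ gives $p\le C/\delta\le\delta^{-2}$.

Next suppose that there are $\lambda+1$ small characters, each outside the group generated by the
previous ones. Their $2^{\lambda+1}$ subset sums are distinct. Each of these is within $1/50$ of $0$ on
$S-S$, and so has $|\widehat S|\ge1/2$. By Parseval's identity there are at most $4/\delta\le2^\lambda$
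such characters, a contradiction. So $\Theta$ is generated by at most $\lambda$ small characters, and
the claim follows. In particular $m$ divides both $n$ and $d$, and $\Theta$ consists of the characters
vanishing on $mZ_n$.

Now take any $\lambda+1$ of the sets $A_j$. Let $\nu$ be the convolution of their uniform probability
measures, and let $\nu'$ be obtained by averaging $\nu$ over each coset of $mZ_n$. Apply (\ref{decay})
to all but two of the sets, and Cauchy--Schwarz and Parseval to the remaining two. This gives, at every
point,
$$
|\nu-\nu'|\le\frac1n\sum_{\theta\notin\Theta}\prod_j|\widehat{A_j}(\theta)|
\le\frac{2^{1-\lambda}}{\delta n}\le\frac1{2n}.
$$
On some coset $\nu'\ge1/n$. Hence the sum of any $\lambda+1$ of the sets $A_j$ contains a coset of
$mZ_n$.

\medskip\noindent
{\bf Closing the cycle.}
Reduce all values modulo $m$, and start with the subgroup $K^*=\{0\}$ of $Z_m$. As long as some
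unreserved piece has a popular value outside $K^*$, reserve that piece and adjoin this one value to
$K^*$. At most $\log_2m\le2\lambda^2$ pieces are reserved. At the end, for every unreserved piece $P_i$,
all handles in $P_i-X_i$ have values in $K^*$.

Choose $\lambda+1$ of the sets $I_j$ containing no reserved index, and let $I$ be their union. The set
$\sum_{i\in I}S_i$ contains a coset $a+mZ_n$. Consider the choices of one $u_i$--$v_i$ path in $P_i-X_i$
for each $i\in I$, with total weight in this coset. They all have the same total value $\sigma$ modulo
$m$, and $\sigma\in K^*$. Take fewer than $m$ disjoint handles from each reserved piece, so that their
total value is $-\sigma$.

The ends of these handles, together with the pairs $u_iv_i$ for $i\in I$, form a matching $N$ on $T$.
Fix the cycle given for $N$ by Lemma \ref{hub}, and replace the edges of $N$ by the handles. The weight
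of the resulting cycle is $0$ modulo $m$. As the paths in the pieces $P_i$, $i\in I$, vary, this weight
takes every value in $mZ_n$. In particular there is a cycle of weight $0$, a contradiction.
\end{proof}

We can now prove Theorem \ref{th2}. A graph of treewidth at least $2$ has a cycle, so we may assume that
$k$ is large. Suppose that no cycle has weight $0$. Apply Lemma \ref{split} with $M=2$, and take distinct
$u,v\in Y_1$. By Lemma \ref{main}, the $u$--$v$ paths in $P_1$ have at least $ck$ distinct weights. Fix a
$u$--$v$ path in $R$ that avoids the rest of $Y_1$. It completes each of these paths, except possibly the
edge $uv$, to a cycle. This gives $\Omega(k)$ distinct cycle weights. \hfill$\Box$

\section{Concluding remarks}

\begin{itemize}
\item The constant in Theorem \ref{th1} is huge, so the explicit constants known for complete minors and
for minimum degree are not improved. It would be interesting to decide whether treewidth $(1+o(1))q$
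already suffices.

\item Thomassen \cite{Th88} proved that for every planar graph $H$ of maximum degree at most $3$, large
treewidth forces a subdivision of $H$ in which all paths have length divisible by $q$. We expect that
treewidth $C(H)q$ is enough, but we have not proved this. The obstacle is that in Lemma \ref{hub} the
pieces are attached to the grid only along its outer face. When $H$ is a disjoint union of $M$ cycles,
Lemma \ref{split} and Theorem \ref{th1} give a bound linear in $q$ and polynomial in the size of $H$.

\item The graph theoretic lemmas of Sections 2--4 do not depend on the modulus. We used the fact that the
group is cyclic in Lemma \ref{subgroup}, and in order to fix $d$ before the subgroup $mZ_n$ was known. It
seems likely that Theorem \ref{th2} holds for weights in any abelian group.
\end{itemize}

\end{document}
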